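# Lossless Levels in Oscillator Networks with Delayed Coupling: A Classical Picture for Many-Level Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time delay in the spring between two damped oscillators can cancel the damping of one mode. Here this effect is extended to networks with one common delay, and we determine how many modes can be undamped while all the others decay. For two oscillators the maximum is exactly four. For $N$ oscillators it is of order $N^2$. Moreover, the frequencies can be prescribed. Any $L$ rationally independent frequencies in a sufficiently narrow band are exactly the undamped frequencies of a network of fewer than $2\sqrt{6L}+5$ damped oscillators. No network with fewer than $\sqrt{L/2}$ oscillators can do this. Consequently, the transition amplitudes of almost every $L$-level Hamiltonian are reproduced, exactly and for all time, by $O(\sqrt L)$ lossy oscillators. The results are proved for the full equations of motion, without a rotating-wave approximation.

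## I. Introduction

Classical oscillators reproduce much of the dynamics of few-level quantum systems. Frimmer and Novotny obtained the Bloch equations from two coupled oscillators [1]. Briggs and Eisfeld [2] and Skinner [3] gave exact oscillator representations of $L$-level systems. With instantaneous coupling, such a representation needs at least $L$ oscillators, and damping limits its lifetime.

Alharbi, Abdelrahman, Alkathiry and Al-Qahtani [4] added a constant delay to the two-oscillator model. For identical oscillators, they found numerically that the two principal eigenvalues travel on a circle as the delay grows. At a critical delay, one of them reaches the imaginary axis. Its partner is still damped there, so the beats between the two die out. Permanent energy exchange requires several undamped frequencies at once, with no growing mode.

The stability switches of one delayed oscillator are classical [5], and the delay margin of an unequal pair has been computed [6]. For prescribed frequencies, the closest result is that of Buono and LeBlanc [7]. They realize $L$ rationally independent frequencies using $L$ different delays, without controlling the remaining roots. Results that assign dominant roots with one delay, such as [8], treat scalar equations, whose number of undamped frequencies cannot exceed their order. In passive waveguide systems, delay produces two coexisting dark modes [9] or three [10]. An upper bound quadratic in the dimension is known for any system with one delay [11].

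In this work we show that the quadratic order is attained, with prescribed frequencies and with every other mode decaying. The networks use only damped masses, positive reciprocal springs and one delay. To our knowledge, no earlier single-delay construction prescribes more than linearly many undamped frequencies.

Three ideas are borrowed. The first is to study the eigenvalues of the loop gain along the frequency axis, as in the theory of long delays [12]. The second is Thomson's maximally flat filter [13]. The third is to match phases using a dense orbit on a torus, as in [7]. The new ingredient is a small bath of oscillators, shared by many pairs, that shapes the gain of each pair independently.

Section II presents the model, the upper bounds and the tools. Section III proves the results for two oscillators and for networks, and Sec. IV concludes.

## II. Oscillator Networks with Time Delay

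### A. The Model

We consider $N$ oscillators obeying

$$
m_j\ddot x_j+m_j\gamma_j\dot x_j+k_jx_j=\sum_{l\ne j}\kappa_{jl}\,[x_l(t-\tau)-x_j(t)], \tag{1}
$$

where $m_j,\gamma_j,k_j,\tau>0$ and $\kappa_{jl}=\kappa_{lj}\ge0$. The case $N=2$ is the model of [4]. In the variables $\sqrt{m_j}\,x_j$, the characteristic matrix is

$$
\Delta(\lambda)=P(\lambda)-e^{-\lambda\tau}K,\qquad P=\operatorname{diag}(P_j),\qquad P_j=\lambda^2+\gamma_j\lambda+\Omega_j^2 .
$$

Here $\Omega_j^2=(k_j+\sum_l\kappa_{jl})/m_j$, $K_{jl}=\kappa_{jl}/\sqrt{m_jm_l}$ and $K_{jj}=0$.

### B. Eigenpairs and Lossless Levels

We say that the network **carries the levels** $\omega_1,\dots,\omega_L$, distinct and positive, if the numbers $\pm i\omega_a$ are simple zeros of $\det\Delta$ and all other zeros have negative real part. By the spectral decomposition for retarded equations [14], there is then a $\sigma>0$ such that every solution has the form

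$$
\mathbf x(t)=\operatorname{Re}\sum_{a=1}^Lc_a\mathbf v_ae^{i\omega_at}+O(e^{-\sigma t}), \tag{2}
$$

where $\mathbf v_a$ are the mode vectors. Every $c\in\mathbb C^L$ occurs with zero remainder, since the sum itself can be used as the history function.

**Proposition 1.**

(a) A network of $N$ oscillators carries at most $2N^2$ levels.

(b) If $L>(N+1)(N+2)/2$, the $L$-tuples carried by networks of $N$ oscillators form a set of measure zero.

*Proof.* Part (a) is the Kronecker-product argument of [11]. Suppose $P(i\omega)v=e^{-i\omega\tau}Kv$ with $v\ne0$. Tensoring this equation with its complex conjugate shows that $\pm i\omega$ are zeros of

$$\det[P(\lambda)\otimes P(-\lambda)-K\otimes K].$$

This is a monic polynomial of degree $4N^2$.

For (b), $\Delta$ depends on $d=2N+N(N-1)/2+1=(N+1)(N+2)/2$ real parameters, including $\tau$. Simple zeros depend smoothly on them. The carried tuples therefore lie in countably many smooth images of open subsets of $\mathbb R^d$, and these have measure zero in $\mathbb R^L$. ∎

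### C. Solution Stability

For $N=2$, put $g=K_{12}>0$ and $\Pi=P_1P_2$. The characteristic equation is $\Pi(\lambda)e^{2\lambda\tau}=g^2$, and $k_1,k_2>0$ gives $g^2<\Pi(0)$.

The phase $\varphi(\omega)=\arg\Pi(i\omega)$ increases strictly from $0$ to $2\pi$ on $[0,\infty)$. Define $\nu_1<\nu_2<\cdots$ and a monic quartic $\Phi$ by

$$
2\nu_n\tau+\varphi(\nu_n)=2\pi n,\qquad \Phi(\omega^2)=|\Pi(i\omega)|^2-g^4 .
$$

The following is the classical crossing argument [5], in the form needed later.

**Proposition 2.** The imaginary roots are the $\pm i\nu_n$ with $\Phi(\nu_n^2)=0$, and they are simple. The number of roots with positive real part is $2\,\#\{n:\Phi(\nu_n^2)<0\}$.

*Proof.* Replace $g^2$ by a parameter $\zeta$ that increases from $0$ to $g^2$. Initially there are no roots with $\operatorname{Re}\lambda\ge0$. Such roots satisfy $|\Pi(\lambda)|\le g^2$, so they stay bounded, and $\lambda=0$ is never a root. A point $i\omega$ with $\omega>0$ is a root exactly when $\omega=\nu_n$ and $\zeta=|\Pi(i\nu_n)|$ for some $n$.

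Let $\Lambda=\log\Pi+2\lambda\tau$. Then $\operatorname{Re}\Lambda'(i\omega)=2\tau+\varphi'(\omega)>0$. Hence the root is simple, and $d\lambda/d\log\zeta=1/\Lambda'$ has positive real part. Each $n$ thus contributes one crossing of a conjugate pair, from left to right. ∎

The set $\{\omega>0:\Phi(\omega^2)\le0\}$ consists of at most two intervals $[a,b]$. Asymptotic stability fails exactly when

$$
\frac{2\pi n-\varphi(b)}{2b}\le\tau\le\frac{2\pi n-\varphi(a)}{2a}
$$

for one of these intervals and some $n\ge1$. This is the exact counterpart, for arbitrary detuning and damping, of the empirical windows of [4]. When $a<b$, no window survives beyond $\tau=\pi/(b-a)$.

For larger networks we use a small-gain criterion. The spectral radius is denoted by $\rho$.

**Lemma 1.** Let $T$ be a rational $M\times M$ matrix that has no poles in $\operatorname{Re}\lambda\ge0$ and vanishes at infinity. Suppose $\rho(T(i\omega))\le1$ for all real $\omega$. Then $\det(I-e^{-2\lambda\tau}T(\lambda))\ne0$ for all $\operatorname{Re}\lambda>0$ and $\tau>0$.

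*Proof.* For every $n$, $|\operatorname{tr}T^n|\le M$ on the imaginary axis. By the maximum principle, the same holds in the right half-plane. Since $\rho(T)=\limsup_n|\operatorname{tr}T^n|^{1/n}$, we have $\rho(T)\le1$ there, whereas $|e^{-2\lambda\tau}|<1$. ∎

### D. A Maximally Flat Bath

Fix $r\ge1$. Given $\beta\ge0$, complex numbers $p_k$ with $\operatorname{Re}p_k>0$, and weights $w\in\mathbb R^{3r}$, define

$$
f(\xi;w)=\Big(1-\frac{i\beta}2\Big)\sum_{k=1}^{3r}\frac{w_k}{p_k+i\xi},\qquad \xi\in\mathbb R .
$$

This will be the response of $3r$ bath oscillators at scaled detuning $\xi$. Let $Jw\in\mathbb R^{3r}$ list the Taylor coefficients at $\xi=0$ of $\operatorname{Re}f$ of orders $0,\dots,2r-1$, followed by those of $\operatorname{Im}f$ of orders $0,\dots,r-1$.

**Lemma 2.** For every sufficiently small $\beta>0$, there are such $p_k$ and positive weights $w^0$ for which:

(a) $[\operatorname{Re}f(\xi;w^0)-1]/\xi^{2r}$ extends to a strictly negative analytic function on $\mathbb R$;

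(b) the linear map $J$ is invertible.

*Proof.* We start at $\beta=0$ with the reverse Bessel polynomial

$$
\theta(s)=\sum_{n=0}^r\frac{(r+n)!}{(r-n)!\,n!\,2^n}\,s^{r-n}.
$$

It satisfies $s\theta''-2(s+r)\theta'+2r\theta=0$, and its zeros $-p_1,\dots,-p_r$ are simple and have negative real part [15].

Both $e^{-s}\theta(s)$ and $e^s\theta(-s)$ solve $sy''-2ry'-sy=0$, so their Wronskian is a multiple of $s^{2r}$. Comparing leading terms gives

$$
\theta'(s)\theta(-s)+\theta(s)\theta'(-s)-2\theta(s)\theta(-s)=-2(-1)^rs^{2r}.
$$

At $s=i\xi$, this is Thomson's flatness identity [13]:

$$
\operatorname{Re}\sum_{k=1}^r\frac1{p_k+i\xi}=1-\frac{\xi^{2r}}{|\theta(i\xi)|^2}. \tag{3}
$$

*The other $2r$ poles.* At $\beta=0$, let $j(p)$ be the column of $J$ belonging to a pole parameter $p$. It contains, up to signs, the real and imaginary parts of $p^{-1},\dots,p^{-r}$. So $j(p_1),\dots,j(p_r)$ are independent, by the Vandermonde determinant.

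The vectors $j(p)$ with $\operatorname{Re}p>0$ span $\mathbb R^{3r}$. Indeed, a nonzero functional annihilating all of them would give $\operatorname{Re}\sum_{n=1}^{2r}C_np^{-n}\equiv0$ with the $C_n$ not all zero. This is impossible, because a holomorphic function with zero real part is constant. Choose $p_{r+1},\dots,p_{3r}$ to complete a basis.

*Positive weights.* Take $w^0_k=1$ for $k\le r$ and $w^0_k=\beta$ for $k>r$. We adjust $p_1,\dots,p_r$ so that $\operatorname{Re}f-1=O(\xi^{2r})$. These are $2r$ real equations in $2r$ real unknowns, and (3) solves them at $\beta=0$.

To check the Jacobian, note that a variation $\dot p_k$ changes $\operatorname{Re}f$ by $\psi'(\xi)$, where

$$
\psi(\xi)=\operatorname{Im}\sum_{k=1}^r\frac{\dot p_k}{p_k+i\xi}=\frac{A(\xi)}{|\theta(i\xi)|^2},\qquad \deg A\le2r-1 .
$$

If $\psi'=O(\xi^{2r})$, then $A-\psi(0)|\theta(i\xi)|^2$ has degree at most $2r$ and vanishes to order $2r+1$. It is therefore zero, and its leading coefficient gives $\psi(0)=0$. Thus $\psi\equiv0$, so the sum equals its own conjugate. The sum and its conjugate have their poles in opposite half-planes, so every $\dot p_k=0$.

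The implicit function theorem now solves the equations for small $\beta$, and (b) persists by continuity. For (a), there is an $X_0$ such that $|f|<1$ for $|\xi|\ge X_0$, uniformly in small $\beta$. On $[-X_0,X_0]$, the quotient in (a) is continuous in $(\xi,\beta)$ and equals $-|\theta(i\xi)|^{-2}$ at $\beta=0$. ∎

## III. Results & Discussion

### A. Two Oscillators: Four Lossless Levels

**Theorem 1.** Two oscillators carry at most four levels. For every $\tau>0$, there is a pair that carries exactly four.

*Proof.* The upper bound follows from Proposition 2, since $\Phi$ is a quartic.

For existence, let $\boldsymbol\omega=(\omega_1,\dots,\omega_4)$ range over the box $\pi a/\tau\le\omega_a\le\pi(a+1)/\tau$, $a=1,\dots,4$. Put

$$\Phi_{\boldsymbol\omega}(y)=\prod_{a=1}^4(y-\omega_a^2).$$

Fix $g$ so large that $\Phi_{\boldsymbol\omega}(y)+g^4>0$ for all real $y$ and all $\boldsymbol\omega$ in the box. The even polynomial $\Phi_{\boldsymbol\omega}(-\lambda^2)+g^4$ then has no imaginary zeros. Its four zeros in the left half-plane define a real monic quartic $\Pi_{\boldsymbol\omega}$, continuous in $\boldsymbol\omega$, with

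$$|\Pi_{\boldsymbol\omega}(i\nu)|^2=\Phi_{\boldsymbol\omega}(\nu^2)+g^4 .$$

Its phase $\varphi_{\boldsymbol\omega}(\nu)$ lies in $(0,2\pi)$ for $\nu>0$. Hence the continuous map

$$
\omega_a\mapsto\frac{2\pi(a+1)-\varphi_{\boldsymbol\omega}(\omega_a)}{2\tau},\qquad a=1,\dots,4,
$$

sends the box into its interior. By Brouwer's theorem it has a fixed point, at which $\omega_a=\nu_{a+1}$.

The quartic $\Phi_{\boldsymbol\omega}$ is negative only on $(\nu_2^2,\nu_3^2)\cup(\nu_4^2,\nu_5^2)$, which contains no $\nu_n^2$. By Proposition 2, the roots $\pm i\omega_a$ are simple and all other roots have negative real part.

It remains to realize these data mechanically. Factor $\Pi_{\boldsymbol\omega}=P_1P_2$ into real monic quadratics, whose coefficients are necessarily positive. Since $\Phi_{\boldsymbol\omega}(0)>0$, we have $\Omega_1^2\Omega_2^2>g^2$. We can therefore choose masses with $g/\Omega_1^2<\sqrt{m_1/m_2}<\Omega_2^2/g$. Then $\kappa_{12}=g\sqrt{m_1m_2}$ and $k_j=m_j\Omega_j^2-\kappa_{12}$ are positive. ∎

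Both oscillators move in each of the four modes. By (2), a superposition of them beats forever.

### B. Spectral Analysis: Prescribing Quadratically Many Levels

**Theorem 2.** Let $L,M,r$ be positive integers with $Mr\ge L$, and put $N=2M+3r$. There is an $\eta>0$ with the following property.

Let $\Omega>0$, and let $\omega_1,\dots,\omega_L$ be linearly independent over $\mathbb Q$, with $|\omega_a-\Omega|<\eta\Omega$. Then some network (1) of $N$ unit masses, with a suitable delay, carries exactly these levels. Moreover:

(i) this network has no root with positive real part at any value of the delay;

(ii) one of its oscillators moves in all $L$ lossless modes.

The network consists of $M$ pairs and a shared bath of $3r$ oscillators. We make the gain of each pair touch $1$ at $r$ prescribed frequencies, and then match the phases.

*Proof.* Rescale time so that $\Omega=1$. Fix $\beta\le1/2$, $p_k$ and $w^0$ as in Lemma 2. The small parameter $\delta>0$ below is subject to finitely many upper bounds, none of which depends on the $\omega_a$.

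**Step 1: the network.** Put $\beta_0=\beta$ and choose distinct $\beta_1,\dots,\beta_M\in(0,\beta]$. For $l=0,\dots,M$, let

$$
Q_l(\lambda)=\lambda^2+\beta_l\lambda+1+\beta_l^2/2,\qquad q_l=|Q_l(i)| .
$$

Direct calculation gives

$$
Q_l(i)=i\beta_l(1-i\beta_l/2),\qquad |Q_l(i\omega)|^2=(\omega^2-1)^2+q_l^2 . \tag{4}
$$

Pair $l$, for $1\le l\le M$, consists of an oscillator $u_l$ with polynomial $Q_l$ and an oscillator $v_l$ with polynomial $Q_0$. The bath oscillator $b_k$ has the real polynomial

$$
R_k(\lambda)=(\lambda-i+\delta p_k)(\lambda+i+\delta\bar p_k),
$$

with damping rate $2\delta\operatorname{Re}p_k>0$. The only springs between oscillators are

$$
K(u_l,v_l)=\sqrt{(1-\delta)q_lq_0},\qquad K(u_l,b_k)=\delta\sqrt{2q_lq_0w_{lk}/\beta}.
$$

The unknowns $w_{lk}$ will be close to $w_k^0$, with $w_k^0/2<w_{lk}<2w_k^0$.

Every $\Omega_j^2$ is at least $1-O(\delta)$. Every row sum of $K$ is at most $q_0+O(\delta)$, and $q_0<1$. So for small $\delta$ the stiffnesses $k_j=\Omega_j^2-\sum_lK_{jl}$ are positive, and the network has the form (1).

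Eliminate the $v_l$ and $b_k$, and use the coordinates $\sqrt{q_l}\,u_l$. This gives

$$
\det\Delta=Q_0^M\prod_{l=1}^MQ_l\prod_{k=1}^{3r}R_k\cdot\det\big(I-e^{-2\lambda\tau}T(\lambda)\big),
$$

where

$$
T=D\,[(1-\delta)I+\delta B],\qquad D=\operatorname{diag}\frac{q_lq_0}{Q_lQ_0},\qquad B_{ll'}=\frac{2\delta Q_0}{\beta}\sum_k\frac{\sqrt{w_{lk}w_{l'k}}}{R_k}.
$$

The polynomial prefactor has no zeros with $\operatorname{Re}\lambda\ge0$. The matrix $T$ has no poles there and vanishes at infinity.

**Step 2: the gain away from the carrier.** Write $\omega=1+\delta\xi\ge0$. If $\delta\max_k|p_k|\le1/2$, then $|R_k(i\omega)|\ge\delta|p_k+i\xi|/2$. By (4), $q_l/|Q_l(i\omega)|\le1$. Hence

$$
\|T(i\omega)\|\le1-\delta+\frac{4q_0\delta}{\beta}\sum_{l,k}\frac{w_{lk}}{|p_k+i\xi|}.
$$

There is therefore an $X$, independent of $\delta$ and $w$, such that

$$
\rho(T(i\omega))\le1-\delta/2\qquad\text{for }\omega\ge0,\ |\xi|\ge X. \tag{5}
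$$

**Step 3: the gain near the carrier.** Put $\lambda=i+\delta s$, so that

$$R_k=\delta(s+p_k)\big(2i+\delta(s+\bar p_k)\big).$$

The factor $\delta$ cancels in $B$. Thus $T$ is jointly analytic in $(s,\delta,w)$ for $s$ near $i[-X,X]$, $\delta$ near $0$, and $w_{lk}$ near $w^0_k$. At $\delta=0$, we have $T=D(i)$ and

$$
B_{ll'}=\Big(1-\frac{i\beta}2\Big)\sum_k\frac{\sqrt{w_{lk}w_{l'k}}}{p_k+s}.
$$

The diagonal entries $D_l(i)=e^{i\alpha_l}$ have modulus one. They are distinct, because $\arg Q_l(i)=\pi/2-\arctan(\beta_l/2)$. So for small $\delta$ the eigenvalues of $T$ are simple and have the form

$$
\mu_l=\exp\big(i\alpha_l+\delta h_l(s,\delta,w)\big),
$$

with $h_l$ analytic. First-order perturbation theory gives

$$
h_l(i\xi,0,w)=-ic_l\xi-1+f(\xi;w_l),\qquad c_l=-D_l'(i)/D_l(i), \tag{6}
$$

where $w_l=(w_{lk})_k$. The number $c_l$ is real, since $|D_l(i\omega)|$ is stationary at $\omega=1$. Equation (6) shows that, to first order, the $l$th eigenvalue depends only on the springs of pair $l$, although the bath is shared.

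Write $h_l(i\xi,\delta,w)=U_l(\xi)+iV_l(\xi)$, with $U_l$ and $V_l$ real.

**Step 4: making the gain touch one.** Give each $l$ real nodes $\xi_{l1},\dots,\xi_{lr}$. Let $y_{l1},\dots,y_{l,2r}$ list these nodes, each twice. We impose the $3Mr$ equations

$$
\begin{aligned}
U_l[y_{l1},\dots,y_{lj}]&=0, && j=1,\dots,2r,\\
V_l[\xi_{l1},\dots,\xi_{lj}]&=t^0_{lj}+t_{lj}, && j=1,\dots,r.
\end{aligned}\tag{7}
$$

Brackets denote divided differences. By the Hermite–Genocchi formula, they are smooth in the nodes and parameters, and they become Taylor coefficients when all nodes are zero.

Consider the base point at which $\delta$, all nodes and $t$ vanish, and $w_l=w^0$. Define $t^0$ so that the second set of equations holds there. The first set holds by (6) and Lemma 2(a).

By (6), the Jacobian with respect to $w$ is block diagonal with $M$ copies of $J$. It is invertible by Lemma 2(b). Hence there is an $\varepsilon>0$ such that (7) has a solution $w$, continuous in all the data, whenever $|\delta|,|\xi_{lj}|,|t_{lj}|<\varepsilon$.

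Newton's interpolation formula now gives

$$
U_l(\xi)=U_l[y_{l1},\dots,y_{l,2r},\xi]\;\prod_{j=1}^r(\xi-\xi_{lj})^2 .
$$

At the base point, the first factor is the strictly negative function of Lemma 2(a). After decreasing $\varepsilon$, it stays negative on $[-X,X]$, and we may also assume $\varepsilon<X$. Thus, for $\delta>0$ and $|\xi|\le X$,

$$
|\mu_l|\le1,\quad\text{with equality exactly at }\xi_{l1},\dots,\xi_{lr}. \tag{8}
$$

Now fix a small $\delta\in(0,\varepsilon)$ with $\delta X<1$, and put $\eta=\varepsilon\delta$. By (5), (8) and complex conjugation, $\rho(T(i\omega))\le1$ for all real $\omega$. Lemma 1 then excludes roots with positive real part at every delay. This proves (i).

**Step 5: matching the phases.** If $L<Mr$, add auxiliary frequencies in $(1-\eta,1+\eta)$ so that all $Mr$ frequencies are rationally independent. Label them $\omega_{lj}$ and take $\xi_{lj}=(\omega_{lj}-1)/\delta$. These nodes are distinct.

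By (5) and (8), for $\omega\ge0$ the matrix $T(i\omega)$ has an eigenvalue of modulus one only at the $\omega_{lj}$. At each of them it has exactly one, namely

$$
\mu_l=\exp i\big(\alpha_l+\delta V_l(\xi_{lj})\big).
$$

The only possible imaginary roots are therefore $\pm i\omega_{lj}$. Such a pair occurs exactly when

$$
\alpha_l+\delta V_l(\xi_{lj})\equiv2\omega_{lj}\tau\pmod{2\pi}. \tag{9}
$$

For distinct nodes, values and divided differences are related by an invertible linear map. So as $t$ ranges over its open cube, the left sides of (9) fill a nonempty open subset $\mathcal O$ of the $Mr$-dimensional torus. By Kronecker's theorem, $(2\omega_{lj}\tau)_{l,j}\in\mathcal O$ for arbitrarily large $\tau$.

Fix such a $\tau$. Since $\mathcal O$ is open, we can choose $t$ so that (9) holds at the $L$ prescribed frequencies and fails at the auxiliary ones.

**Step 6: simplicity and mode shapes.** Near $i\omega_{lj}$,

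$$\det(I-e^{-2\lambda\tau}T)=\prod_{l'}(1-e^{-2\lambda\tau}\mu_{l'}).$$

At the root, only the factor $l'=l$ vanishes, and its derivative in $\lambda$ is $2\tau-\partial_sh_l$. The quantity $\partial_sh_l$ is bounded uniformly in $t$. Taking $\tau$ large in Step 5 thus makes every imaginary root simple.

Finally, the eigenvector of $T$ for $\mu_l$ is $\phi=e_l+O(\delta)$, uniformly in the data, where $e_l$ is the $l$th unit vector. The amplitude of $b_1$ in the corresponding mode is a nonzero multiple of

$$\sum_{l'}\sqrt{w_{l'1}}\,\phi_{l'}=\sqrt{w_{l1}}+O(\delta).$$

This is nonzero for small $\delta$, which proves (ii). ∎

Since $\beta$ and then $\delta$ can be taken arbitrarily small, the networks can be weakly damped, weakly coupled and nearly resonant. This is the regime of [1, 4].

### C. Many-Level Systems: States, Energy Transfer, and Coherence

Take $M=\lceil\sqrt{3L/2}\,\rceil$ and $r=\lceil\sqrt{2L/3}\,\rceil$ in Theorem 2. Then $N<2\sqrt{6L}+5$. Proposition 1 supplies the converse bounds. For almost every $L$-tuple in the band of Theorem 2, the least number $N_{\min}$ of oscillators that carries it satisfies

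$$
\sqrt{2L}-\tfrac32<N_{\min}<2\sqrt{6L}+5 .
$$

Alternatively, fix $N\ge6$, take $M=\lfloor N/4\rfloor$ and $r=\lfloor N/6\rfloor$, and leave any spare oscillators uncoupled. The largest number $L_{\max}(N)$ of levels that $N$ oscillators can carry then obeys

$$
\lfloor N/4\rfloor\lfloor N/6\rfloor\le L_{\max}(N)\le2N^2 .
$$

For example, $M=125$ and $r=80$ give $10{,}000$ lossless levels from $490$ damped oscillators. With instantaneous coupling, the same oscillators have at most $490$ oscillation frequencies, and all of them are damped.

**Corollary.** Let $H$ be a Hermitian $L\times L$ matrix with eigenvalues $E_a$, and suppose that $E_2-E_1,\dots,E_L-E_1$ are rationally independent. Set $\hbar=1$. For every sufficiently large $\Omega$ outside a countable set, there is a network (1) with fewer than $2\sqrt{6L}+5$ oscillators and a coordinate $x_*$ with the following property. For any states $|\psi\rangle$ and $|\chi\rangle$, some history function gives

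$$
x_*(t)=\operatorname{Re}\big[e^{-i\Omega t}\langle\chi|e^{-iHt}|\psi\rangle\big]\qquad\text{for all }t\ge0 .
$$

Every solution of the network converges exponentially to a superposition of its $L$ lossless modes.

*Proof.* Put $\omega_a=\Omega+E_a$. A nontrivial integer relation $\sum_an_a\omega_a=0$ with $\sum_an_a=0$ is excluded by hypothesis. Any other relation determines $\Omega$, so only countably many values of $\Omega$ are lost. For large $\Omega$, the $\omega_a$ lie in the band of Theorem 2.

Let $x_*$ be the oscillator in part (ii) of that theorem. The desired signal has the form $\operatorname{Re}\sum_aA_ae^{i\omega_at}$. It is obtained from (2) by choosing $c_a=A_a/(\mathbf v_a)_*$. The last statement is (2) itself. ∎

The squared envelope of $x_*$ is the quantum transition probability, and it beats without decay. The hypothesis holds for almost every $H$. Any other Hamiltonian is an arbitrarily small perturbation of one that satisfies it, so its amplitudes are reproduced to any accuracy on any fixed time interval.

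## IV. Conclusions

The damping cancellation observed for one mode in [4] extends to many modes at once. Two oscillators can hold four lossless levels and no more. A network of $N$ oscillators with one common delay can hold on the order of $N^2$, at prescribed frequencies and with all other modes decaying. This order is optimal.

The additional states are stored in the history of the coupling, and the delayed springs supply the energy lost to friction. As at the critical delay of [4], exact cancellation requires tuning. In the networks of Theorem 2, however, an error in the delay alone never produces a growing mode.

The proof gives no explicit lower bound on the relative bandwidth $\eta$ and no upper bound on the delay, which may be very long. The leading constant in $L_{\max}(N)$ remains open. So does the exact realization of all rationally dependent spectra with $O(\sqrt L)$ oscillators.
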